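\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\lD{\underline{\Delta}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}

\begin{document}

\title[Short Proofs for Entire Large Solutions]
{Entire Large Solutions: Short Proofs of Existence and Asymptotic Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J61; Secondary 35B08, 35B40, 35B51}
\keywords{Entire large solution; Keller--Osserman condition; Perron's method; uniqueness}

\begin{abstract}
We consider the equation $\Delta u=\rho(x)f(u)$, $u>0$ in $\R^D$ $(D\ge3)$, where $\rho$ decays at infinity and $f$ satisfies the Keller--Osserman condition but need not be monotone. Dupaigne, Ghergu, Goubet and Warnault proved that there is a minimal solution with any prescribed limit $\beta\in(0,+\infty]$ at infinity. We derive this theorem from one explicit barrier and linear elliptic theory. We then give a short proof of their result that two entire large solutions differ by $o(1)$ when $\rho=|x|^{-\alpha}$ near infinity, and extend it to more general weights.
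\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note is about the equation
\begin{equation}\label{els}
\Delta u=\rho(x)f(u),\quad u>0\qquad\text{in $\R^D$ $(D\ge3)$},
\end{equation}
and especially about its \emph{entire large solutions} (ELS), those which tend to $+\infty$ as $|x|\to+\infty$. With a power nonlinearity, \eqref{els} governs conformal metrics of prescribed negative scalar curvature (see K.-S. Cheng and W.-M. Ni \cite{cn}) and is tied to branching processes (see E.B. Dynkin \cite{dy}).

For nondecreasing $f$, ELS were constructed by A.V. Lair \cite{lair} and by D. Ye and F. Zhou \cite{yz2}. When $f$ oscillates, the comparison principle is lost. This case was settled by L. Dupaigne, M. Ghergu, O. Goubet and G. Warnault \cite{dggw}, building on the study of boundary blow-up by S. Dumont, L. Dupaigne, O. Goubet and V. R\u adulescu \cite{ddgr}. Our aim is to give simpler proofs of the existence theorem of \cite{dggw} and of its asymptotic uniqueness theorem for power weights. The counterpart of the latter in a ball is due to O. Costin and L. Dupaigne \cite{cd}; see also \cite{cdg}, and S. Kim \cite{kim} for the present state of the uniqueness problem in bounded domains.

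\medskip
\noindent We keep the hypotheses of \cite{dggw}.
\begin{itemize}
\item The data are of class $C^1$, with $\rho>0$, $f(0)=0$ and $f>0$ on $(0,+\infty)$. For existence, the sign conditions can be weakened to
\[
f(a_0)>0\ \text{ and }\ f\ge0\text{ on }[a_0,+\infty),\ \text{ for some }a_0>0,\tag{$P_f$}
\]
\[
\begin{gathered}
\rho\ge0,\text{ and each zero of $\rho$ lies in a bounded domain $\Omega$}\\
\text{such that $\rho>0$ on $\partial\Omega$.}
\end{gathered}\tag{$P_\rho$}
\]
\item The primitive $F(s)=\int_0^sf$ obeys the condition of J.B. Keller \cite{K} and R. Osserman \cite{O}:
\[
\int^{+\infty}\frac{ds}{\sqrt{F(s)}}<+\infty.\tag{$KO$}
\]
In particular $F(+\infty)=+\infty$.
\item The Newtonian potential of $\rho$ vanishes at infinity. Equivalently, there is a function $U\ge0$ with
\[
-\Delta U=\rho\ \text{ in }\R^D,\qquad\lim_{|x|\to+\infty}U(x)=0.\tag{$H_\rho$}
\]
\end{itemize}

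\section{Main results}

The first statement is Theorem 2.1 of \cite{dggw}.

\begin{theorem}\label{existence}{\rm (Existence of minimal solutions)}
Let $f$ be a $C^1$ function with $f(0)=0$ and $f>0$ on $(0,+\infty)$, satisfying $(KO)$. Let $\rho>0$ be a $C^1$ function satisfying $(H_\rho)$. For each $\beta\in(0,+\infty]$, equation \eqref{els} has a minimal solution with
\begin{equation}\label{limit}
\lim_{|x|\to+\infty}u(x)=\beta.
\end{equation}
\end{theorem}

\begin{de}
A solution $u$ of \eqref{els}, \eqref{limit} is \emph{minimal} if $u\le v$ in $\R^D$ for every positive supersolution $v$ with $\liminf_{|x|\to+\infty}v(x)\ge\beta$.
\end{de}

\begin{remark}\label{weak}
As in \cite[Remark 2.3]{dggw}, one may replace $\rho>0$ by $(P_\rho)$. One may also replace the positivity of $f$ by $(P_f)$, provided $\beta\ge a_0$. We prove these variants too.
\end{remark}

\begin{remark}
The only earlier proof we know in this generality is that of \cite{dggw}. It builds subsolutions from an increasing majorant of $f$, with the help of a lemma from \cite{lair}. It then solves nonlinear Dirichlet problems on expanding balls by a minimality principle adapted from \cite{ddgr}. When $\beta=+\infty$, these solutions are bounded by means of the existence theorem of \cite{ddgr} for boundary blow-up solutions.

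We use none of these ingredients. The solution is the infimum of all supersolutions with lower limit at least $\beta$, so it is minimal by definition. The zero subsolution is enough to run Perron's method, and finite and infinite $\beta$ are treated together. Condition $(KO)$ serves only to show that the infimum is finite. For this we compose the one-dimensional blow-up profile with a \emph{harmonic} function. No first-order term appears in the Laplacian of the composition, and so the oscillations of $f$ do no harm.
\end{remark}

We turn to uniqueness, still with no monotonicity assumption on $f$.

\begin{theorem}\label{uniq}{\rm (Asymptotic uniqueness)}
Under the hypotheses of Theorem \ref{existence}, suppose that $\rho$ is radial outside a ball and that, for some $\alpha>2$,
\begin{equation}\label{mono}
r\mapsto r^\alpha\rho(r)\quad\text{is nonincreasing for large $r$.}
\end{equation}
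Put $\gamma=\min\{\frac\alpha2-1,\,D-2\}>0$. Then any two ELS $u,\tilde u$ satisfy
\[
u(x)-\tilde u(x)=O(|x|^{-\gamma})\qquad\text{as }|x|\to+\infty.
\]
\end{theorem}

If $f$ is nondecreasing, then $|u-\tilde u|$ is subharmonic, and the maximum principle gives:

\begin{cor}
In the setting of Theorem \ref{uniq}, if $f$ is nondecreasing then the ELS is unique.
\end{cor}

\begin{example}
The case $\rho=|x|^{-\alpha}$ for $|x|\ge1$ is \cite[Theorem 2.11]{dggw}. There the ranges $\alpha\ge2D-2$ and $\alpha<2D-2$ require different arguments. A third argument \cite[Theorem 2.15]{dggw} handles perturbations $\rho=r^{2-2D}(1+\sigma(r))$ with $\sigma\to0$ and $\sigma'=O(r^{1-D})$. These satisfy \eqref{mono} with $\alpha=3$, since $r\rho'/\rho\to2-2D$. Condition \eqref{mono} also allows weights such as $e^{-r}$, or $r^{-p}(\ln r)^q$ with $p>2$ and $q\in\R$.
\end{example}

Section 3 contains the proof of Theorem \ref{existence} and Remark \ref{weak}, and Section 4 that of Theorem \ref{uniq}. Each section ends with a remark on the origin of its ideas. The only elliptic theory we quote consists of the four linear facts in Appendix A. The other theorems of \cite{dggw} are not discussed.

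\section{Existence of solutions}

It is convenient to let supersolutions have corners and infinite values. For $v$ continuous and finite near $x$, the lower Laplacian of Blaschke and Privalov is
\[
\lD v(x)=\liminf_{r\to0^+}\frac{2D}{r^2}\fint_{\partial B(x,r)}\big(v-v(x)\big)\,d\sigma.
\]
It equals the distributional Laplacian when the latter is continuous, by (A1). Directly from the definition,
\begin{equation}\label{touch}
\lD z(x)\le\lD v(x)\quad\text{if $z-v$ has a local maximum at $x$.}
\end{equation}
A \emph{supersolution} is a continuous function $v:\R^D\to[0,+\infty]$ such that $\lD v\le\rho f(v)$ wherever $v$ is finite. This includes the usual nonnegative supersolutions, classical or continuous and distributional. By \eqref{touch}, the inequality holds for $v$ at $x$ as soon as it holds at $x$ for a function touching $v$ from above there. In particular, the minimum of two supersolutions is a supersolution.

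We start with the barrier.

\begin{proposition}\label{barrier}
Let $\rho>0$ on $\overline B(x_0,2r)$. For every $b>0$ there is a supersolution $Z\ge b$ which is finite at $x_0$ and equal to $+\infty$ outside $B(x_0,2r)$.
\end{proposition}

\begin{proof}
{\bf Step 1.} There exists $a\ge b$ with $f(a)>0$ and
\begin{equation}\label{Phi}
\Phi(a):=\int_a^{+\infty}\frac{ds}{\sqrt{F(s)-F(a)}}\le\int_b^{+\infty}\frac{ds}{\sqrt{F(s)}}.
\end{equation}
Indeed, $d\mu=\frac12\sqrt{F(b)}\,f(a)F(a)^{-3/2}\,da$ is a probability measure on $[b,+\infty)$. Tonelli's theorem and the substitution $\tau=F(a)$ give
\begin{align*}
\int\Phi\,d\mu&=\int_b^{+\infty}\frac{\sqrt{F(b)}}2\int_{F(b)}^{F(s)}\frac{d\tau}{\tau^{3/2}\sqrt{F(s)-\tau}}\,ds\\
&=\int_b^{+\infty}\frac{\sqrt{F(s)-F(b)}}{F(s)}\,ds\le\int_b^{+\infty}\frac{ds}{\sqrt{F(s)}},
\end{align*}
since the inner integrand has the primitive $-\frac2{F(s)}\sqrt{F(s)/\tau-1}$.

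\smallskip
\noindent{\bf Step 2.} Construction of $Z$.

The function $h(x)=c\,(r^{2-D}-|x-x_0|^{2-D})$ is harmonic away from $x_0$. Fix $c>0$ so small that $|\nabla h|^2\le\rho$ for $r\le|x-x_0|\le2r$, and let $\delta>0$ be the value of $h$ on $\partial B(x_0,2r)$. We are free to increase $b$, so by $(KO)$ and \eqref{Phi} we may assume $\Phi(a)<\delta$. The solution of
\[
\varphi''=f(\varphi),\qquad\varphi(0)=a,\quad\varphi'(0)=0
\]
is even, satisfies $\varphi\ge a$ and $\varphi'^2=2(F(\varphi)-F(a))$, and thus blows up at $T=\Phi(a)/\sqrt2<\delta$. Set
\[
Z=\varphi(h^+)\ \text{ where }h<T,\qquad Z=+\infty\ \text{ elsewhere.}
\]
In $B(x_0,r)$ we have $Z=a$, so $\Delta Z=0\le\rho f(Z)$. At a point where $0\le h<T$, the $C^2$ function $\varphi(h)$ touches $Z$ from above, and
\[
\Delta\varphi(h)=|\nabla h|^2f(\varphi(h))\le\rho f(\varphi(h)).\qedhere
\]
\end{proof}

Next comes Perron's argument. Let $\cW$ be a nonempty family of nonnegative $C^2$ subsolutions, that is, $\Delta w\ge\rho f(w)$ in $\R^D$ for $w\in\cW$. In this section we only need $\cW=\{0\}$. Denote by $\cS(\beta,\cW)$ the set of supersolutions $v$ which lie above every $w\in\cW$ and satisfy $\liminf_{|x|\to+\infty}v\ge\beta$.

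\begin{proposition}\label{perron}
If $u=\inf\cS(\beta,\cW)$ is finite at every point, then $u\in C^2(\R^D)$ and $\Delta u=\rho f(u)$.
\end{proposition}

\begin{proof}
Write $\cS=\cS(\beta,\cW)$. The set $\{(x,t):t>u(x)\}$ is the union of the open sets $\{(x,t):t>v(x)\}$, $v\in\cS$, hence of countably many of them. Taking successive minima, we get $v_n\in\cS$ with $v_n\downarrow u$ pointwise.

Fix a point of $\R^D$. After dropping finitely many terms, we have $v_1\le N<+\infty$ on the closure of a ball $B$ around it. Choose $\lambda>0$ such that $g(x,t)=\lambda t-\rho(x)f(t)$ is nondecreasing in $t\in[0,N]$ for all $x\in\overline B$. By (A2), there is a continuous solution of the linear problem
\[
(\lambda-\Delta)z_n=g(x,v_n)\ \text{ in }B,\qquad z_n=v_n\ \text{ outside }B.
\]
For each $w\in\cW$ we have, in $B$,
\[
\lambda w-\Delta w\le g(x,w)\le g(x,v_n)=\lambda z_n-\Delta z_n\le\lambda v_n-\lD v_n.
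\]
By \eqref{touch}, neither $w-z_n$ nor $z_n-v_n$ can have a positive maximum in $B$. Hence $0\le w\le z_n\le v_n$. It follows that $z_n$ is a supersolution: in $B$ because $(\lambda-\Delta)z_n=g(x,v_n)\ge g(x,z_n)$, and elsewhere because $v_n$ touches it from above.

Thus $z_n\in\cS$, so $u\le z_n\le v_n$ and $z_n\to u$. By dominated convergence, $(\lambda-\Delta)u=g(x,u)$ in $\mathcal D'(B)$, which is the desired equation. As $z_n$ and $\Delta z_n$ are uniformly bounded in $B$, (A3) shows first that $u$ is locally Lipschitz there, and then that it is $C^2$.
\end{proof}

\subsection{Proof of Theorem \ref{existence}}
Let $\cS=\cS(\beta,\{0\})$ and $u=\inf\cS$. The barriers of Proposition \ref{barrier} belong to $\cS$. So $u$ is finite, and $\Delta u=\rho f(u)$ by Proposition \ref{perron}. Also $u\le\beta$, because the constant $\beta$ belongs to $\cS$.

Fix $0<b<\beta$ and $K>\max_{[0,b]}f$. We claim that
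\begin{equation}\label{lower}
v\ge b-KU\qquad\text{for all }v\in\cS.
\end{equation}
Otherwise $b-KU-v$, which is negative near infinity, attains a positive maximum. At that point $v<b$, and \eqref{touch} gives the contradiction
\[
K\rho=\Delta(b-KU)\le\lD v\le\rho f(v)<K\rho.
\]
Hence $u\ge b-KU$ and $\liminf_{|x|\to+\infty}u\ge b$. Letting $b\uparrow\beta$ proves \eqref{limit}. Since $f\in C^1$ and $f(0)=0$, we have $\Delta u\le Cu$ on each ball, so $u>0$ by (A4). Finally, $u$ is minimal by its definition.\qed

\subsection{Proof of Remark \ref{weak}}
Under $(P_f)$, take $F(s)=\int_{a_0}^sf$ and $b>a_0$ in Proposition \ref{barrier}. Constants $\beta\ge a_0$ are supersolutions, and nothing else changes.

Under $(P_\rho)$, two adjustments are needed. In \eqref{lower}, replace $U$ by $U_1=U+(1+|x|^2)^{1-D/2}$. Since $-\Delta U_1>\rho$, the contradiction now reads $K\rho<\lD v\le K\rho$. Next, we must check that $u(x_0)<+\infty$ when $\rho(x_0)=0$. Take $\Omega\ni x_0$ as in $(P_\rho)$. By compactness, the minimum $v$ of finitely many barriers satisfies $v<N$ on $\partial\Omega$, for some constant $N$ with $f(N)\ge0$. Replacing $v$ by $\min\{v,N\}$ inside $\Omega$ does not alter it near $\partial\Omega$, and gives an element of $\cS$ which is finite at $x_0$.\qed

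\begin{remark}
Inequality \eqref{Phi} is a quantitative form of the sharpened Keller--Osserman condition $\liminf_{a\to+\infty}\Phi(a)=0$ of \cite{ddgr}. We claim neither that condition nor the idea of reaching it by averaging. The variable $|x|^{2-D}$ is standard for radial equations and appears in \cite{dggw}.

Proposition \ref{perron} combines Perron's method with one step of the usual monotone iteration \cite{sa}. For extremal solutions without monotonicity see K. Ak\^o \cite{ako} and E.N. Dancer and G. Sweers \cite{ds}. For Perron's method applied to boundary blow-up see G. D\'\i az \cite{diaz}. Comparison with $b-KU$ is familiar from the theory of bounded solutions.
\end{remark}

\section{Uniqueness}

We compare the weighted slopes $r^{1+\varepsilon}u'(r)$ of two radial solutions at equal heights. One differential inequality holds for all $\varepsilon\in(0,\gamma]$, and the theorem follows by using both ends of this range.

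\subsection{Proof of Theorem \ref{uniq}}\

\noindent{\bf Step 1.} Two radial solutions enclose $u$ and $\tilde u$.

Choose positive radial $C^1$ functions $\rho_2\le\rho\le\rho_1$ and $R>0$ such that, for $r\ge R$, the three weights coincide and \eqref{mono} holds. Both $\rho_i$ satisfy $(H_\rho)$. Let $u_1$ be the minimal ELS for the weight $\rho_1$. By minimality it is radial and lies below $u$ and $\tilde u$, which are supersolutions for that weight.

For the weight $\rho_2$, all rotations of $u$ and $\tilde u$ are subsolutions. They form a locally uniformly bounded family $\cW$, so each barrier of Proposition \ref{barrier} lies in $\cS(+\infty,\cW)$ once $b$ is large. By Proposition \ref{perron}, $u_2=\inf\cS(+\infty,\cW)$ solves $\Delta u_2=\rho_2f(u_2)$. It is radial because the class is invariant under rotations.

Thus $u$ and $\tilde u$ lie between $u_1$ and $u_2$, and it suffices to estimate $u_2-u_1$. Since $(r^{D-1}u_i')'>0$, we have $u_i'>0$ for $r>0$. For $t\ge t_0:=u_2(R)$, define $r_i(t)$ and $p_i(t)$ by
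\[
u_i(r_i)=t,\qquad p_i=r_i\,u_i'(r_i).
\]
Then $R\le r_2\le r_1$, and $r_i\to+\infty$ as $t\to+\infty$.

\smallskip
\noindent{\bf Step 2.} For $0<\varepsilon\le\gamma$, the function $r_1^\varepsilon p_1-r_2^\varepsilon p_2$ is nonnegative and nonincreasing on $[t_0,+\infty)$.

Put $V_i=r_i^\varepsilon p_i$. The radial equation and the relation $dr_i/dt=1/u_i'(r_i)$ give
\begin{equation}\label{system}
\frac{dV_i}{dt}=\frac{r_i^{2+2\varepsilon}\rho(r_i)f(t)}{V_i}-(D-2-\varepsilon)\,r_i^\varepsilon,
\qquad r_i^{-\varepsilon}=\varepsilon\int_t^{+\infty}\frac{d\tau}{V_i}.
\end{equation}
As $2+2\varepsilon\le\alpha$ and $\varepsilon\le D-2$, the right-hand side of the first equation is nonincreasing in $r_i$. Therefore
\begin{equation}\label{gronwall}
\frac d{dt}(V_1-V_2)\le-q\,(V_1-V_2),\qquad q=\frac{r_2^{2+2\varepsilon}\rho(r_2)f(t)}{V_1V_2}>0.
\end{equation}
If $V_1<V_2$ at some $t$, then \eqref{gronwall} forces $V_1<V_2$ on $[t,+\infty)$. The second equation in \eqref{system} then gives $r_1(t)<r_2(t)$, which is false. So $V_1\ge V_2$, and \eqref{gronwall} shows that $V_1-V_2$ is nonincreasing.

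\smallskip
\noindent{\bf Step 3.} Conclusion.

Letting $\varepsilon\to0$ in Step 2 gives $p_1\ge p_2$. Since $d(\ln r_i)/dt=1/p_i$, the ratio $\theta=r_2/r_1\le1$ is nondecreasing in $t$. Taking instead $\varepsilon=\gamma$, we find a constant $C$ such that
\begin{equation}\label{key}
(1-\theta^\gamma)\,r_1^\gamma p_1\le r_1^\gamma p_1-r_2^\gamma p_2\le C\qquad\text{on }[t_0,+\infty).
\end{equation}
Let $r\ge r_1(t_0)$ be such that $u_1(r)<u_2(r)$, and define $s>r$ by $u_1(s)=u_2(r)$. At the height $u_1(s)$ we have $\theta=r/s$. Hence $\theta\le r/s$ at each height $u_1(\xi)$ with $r\le\xi\le s$, and \eqref{key} yields
\[
\big(1-(r/s)^\gamma\big)\,u_1'(\xi)\le C\xi^{-1-\gamma}\qquad\text{for }r\le\xi\le s.
\]
Integrating over $[r,s]$,
\[
u_2(r)-u_1(r)=\int_r^su_1'(\xi)\,d\xi\le\frac C\gamma\cdot\frac{r^{-\gamma}-s^{-\gamma}}{1-(r/s)^\gamma}=\frac C\gamma\,r^{-\gamma}.
\]
This proves the theorem.\qed

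\begin{remark}
Enclosing solutions between radial ones and taking the height as independent variable are ideas from \cite{cd,dggw}. Those papers get the radial symmetry of the upper solution from the Gidas--Ni--Nirenberg theorem, which is not needed here. The sign argument after \eqref{gronwall} is that of O. Costin, L. Dupaigne and O. Goubet \cite[Section 2, Step 4]{cdg} in the ball. What we add is the free exponent $\varepsilon$ and Step 3. Together they replace the case distinction and the concavity computation of \cite[Section 5.1]{dggw}, as well as the integral estimates of \cite[Section 5.2]{dggw}.
\end{remark}

\appendix
\section{Facts from linear theory}

Below, $B$ is an open ball and $\Delta$ is taken in the sense of distributions.

\smallskip
\noindent{\bf (A1)} {\it If $v,k\in C(B)$ and $\Delta v\le k$, then $\lD v\le k$ in $B$. If $\Delta v=k$, then $\lD v=k$.} This follows by mollification from Green's formula
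\[
\fint_{\partial B(x,r)}\big(v-v(x)\big)\,d\sigma=\int_0^r\frac sD\fint_{B(x,s)}\Delta v\,dy\,ds.
\]

\noindent{\bf (A2)} {\it Given $\lambda>0$, $k\in C(\overline B)$ and $\psi\in C(\partial B)$, there is $z\in C(\overline B)$ with $(\lambda-\Delta)z=k$ in $B$ and $z=\psi$ on $\partial B$.} See \cite[Corollary 9.18]{gt}.

\smallskip
\noindent{\bf (A3)} {\it Let $z\in C(B)$ satisfy $|z|\le M$ and $|\Delta z|\le M$. Then $z$ is Lipschitz on each smaller concentric ball, with a constant depending only on $M$, $D$ and the radii. If moreover $\Delta z$ is locally Lipschitz, then $z\in C^2(B)$.} See \cite[Theorem 3.9]{gt}, applied to mollifications of $z$, and \cite[Lemma 4.2]{gt} together with Weyl's lemma.

\smallskip
\noindent{\bf (A4)} {\it If $u\in C^2(B)$, $u\ge0$ and $\Delta u\le Cu$ for a constant $C\ge0$, then $u>0$ in $B$ or $u\equiv0$ in $B$.} See \cite[Theorem 3.5]{gt}.

\end{document}
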